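# On detecting the 2-primary cooperations of TMF by isogenies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrens, Ormsby, Stapleton and Stojanoska state that evaluation on isogenies embeds the 2-local ring $\mathrm{TMF}_*\mathrm{TMF}$ in a product of copies of $\pi_*\mathrm{TMF}_0(3^b)$ and $\pi_*\mathrm{TMF}_0(5^b)$. We show that this statement is false: the kernel contains a nonzero multiple of $\nu$. We determine the kernel, and prove that the statement becomes true when the levels $3^b$ are replaced by $3\cdot5^b$. The proof uses transfers for the level 3 Galois extension and a short calculation with quaternions. It does not use $K(2)$-localization.

## 1. Introduction

The Adams spectral sequence based on a ring spectrum $R$ takes the cooperations $R_*R$ as its first input. For real $K$-theory at the prime 2, a cooperation is determined by its values on the Adams operations $\psi^{3^a}$, because the powers of 3 are dense in $\mathbb Z_2^\times/\{\pm1\}$.

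For topological modular forms, isogenies play the role of Adams operations. Let $N$ be an odd positive integer and $n$ a ratio of odd positive integers. Multiplication by $n$, followed by the quotient by a cyclic subgroup of order $N$, gives a map
$$\psi_{n,N}\colon \mathrm{TMF}\wedge\mathrm{TMF}\longrightarrow \mathrm{TMF}_0(N).$$
This map is written $\Psi_N\phi_{[n]}$ in [BOSS]. The faithfulness theorem of that paper, [BOSS, Theorem 7.1], asserts that
$$\psi=\prod_{a\in\mathbb Z,\ b\ge0}\psi_{3^a,3^b}\times\psi_{5^a,5^b}$$
is injective on homotopy groups.

Our aim was a simpler proof of that theorem. **We do not prove it as stated, because as stated it is false.** We prove instead a corrected version, which covers all of $\mathrm{TMF}_*\mathrm{TMF}$, torsion included, and has a target of the same shape.

**Theorem 1.1.** *The map $\psi'=\prod\psi_{5^a,5^b}\times\psi_{5^a,3\cdot5^b}$ induces an injection*
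$$\mathrm{TMF}_*\mathrm{TMF}\longrightarrow\prod_{a\in\mathbb Z,\ b\ge0}\pi_*\mathrm{TMF}_0(5^b)\times\pi_*\mathrm{TMF}_0(3\cdot5^b).$$

**Theorem 1.2.** *The map $\psi$ is not injective on homotopy groups. Its kernel contains a nonzero class $f\nu\in\mathrm{TMF}_3\mathrm{TMF}$, with $f\in\mathrm{TMF}_0\mathrm{TMF}$. The kernel consists of torsion, so $\psi$ is injective modulo torsion.*

Proposition 6.1 describes the kernel exactly. The idea of the counterexample is as follows. The degree of an isogeny modulo 8 extends to a locally constant function on the supersingular fibre of $\mathrm{TMF}\wedge\mathrm{TMF}$. Powers of 3 and powers of 5 never take the value 7. The class $\nu$ is supported on this fibre and is nonzero at each of its points, so we can cut it down to the locus where the value is 7.

The error in [BOSS] is in the proof of Lemma 7.4, which cites [BL] for the density of the union of the two groups of quasi-isogenies. By [BL], these groups are dense in two subgroups of index two, and the union of those subgroups misses a quarter of the Morava stabilizer group.

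Two further steps of that proof need justification.

1. Moving a point to a nearby isogeny can shrink its stabilizer. One therefore needs density within each fixed set, which is our Lemma 4.2.
2. The reduction to the $K(2)$-local case infers the absence of infinitely divisible classes from the $E_1$-term of a spectral sequence. This property need not pass to homology. We replace that step with the uniform bound of Proposition 3.2.

Several ideas come from earlier work. Baker [Bak] viewed elliptic cooperations as functions on isogenies, and Laures [Lau] described them by $q$-expansions. The plan of treating a cooperation as a locally constant section over the supersingular fibre is from [BOSS]. Lemma 4.2 adapts the method of Behrens and Lawson [BL], who prove density by exhibiting generators. Lemma 3.1 combines Higman's trace criterion from representation theory with exponents of nilpotence, as in [MNN] and [Mat]. Its model is the use of $\eta^3=0$ for $KO\to KU$. We know of no earlier correction or second proof of the faithfulness theorem, and we use none of the lemmas of [BOSS].

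### 1.1. A tour of the paper

**Section 2** recalls the level 3 cover and the modular description of cooperations.

**Section 3** bounds the torsion supported at the supersingular point, and shows that one finite module detects all of it.

**Section 4** proves that isogenies are dense at heights 0, 1 and 2.

**Section 5** proves Theorem 1.1.

**Section 6** computes the kernel of $\psi$ and proves Theorem 1.2.

### 1.2. Notation and conventions

Everything is 2-local. We write $\otimes$ for the smash product over $\mathrm{TMF}$, and $R_t$ for $\pi_tR$. The ring $T=\mathrm{TMF}\wedge\mathrm{TMF}$ is a $\mathrm{TMF}$-algebra through its left factor. The exponents $a$ and $b$ range over $\mathbb Z$ and $\mathbb Z_{\ge0}$ respectively. References to [BOSS] follow the arXiv numbering.

## 2. Recollections on topological modular forms

### 2.1. The level 3 cover

Let $\mathcal M$ be the moduli stack of smooth elliptic curves. Its cover by full level 3 structures is $Y=\operatorname{Spec}B$, where the Hesse family [KM] gives
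$$B=\mathbb Z_{(2)}[\zeta_3][t,(t^3-1)^{-1}],\qquad j=\frac{27t^3(t^3+8)^3}{(t^3-1)^3}.$$
Both $B$ and $B/2$ are domains, and every line bundle on $Y$ is trivial. The only supersingular point in characteristic 2 is $\mathfrak m=(2,t)$, with residue field $\mathbb F_4$. The ideal $\mathfrak m$ is generated by 2 and any lift of the Hasse invariant.

Put $G=GL_2(\mathbb F_3)$ and $Z=\{\pm1\}$. Let $Q$ be the quaternion subgroup of order 8 in $SL_2(\mathbb F_3)$. The spectrum $E=\mathrm{TMF}(3)$ is even periodic with $E_0=B$. For a $\mathrm{TMF}$-module $X$ we write
$$\mathcal E_*X=\pi_*(E\otimes X).$$

We use the following form of Galois descent [MM, Main Theorem and §7].

- The map $\mathrm{TMF}\to E$ is a faithful $G$-Galois extension. In particular $E$ is a compact $\mathrm{TMF}$-module, $E\otimes E\simeq\prod_GE$, and $\mathcal E_*$ detects equivalences.
- For $K\le G$, the functor $(-)^{hK}$ is an equivalence from $E$-modules with semilinear $K$-action to $E^{hK}$-modules. In particular it preserves colimits, and $(E\otimes X)^{hK}\simeq E^{hK}\otimes X$.

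The maps
$$\mathrm{TMF}\to E^{hQ},\qquad \mathrm{TMF}_0(3)\to E^{hZ}\tag{2.1}$$
are split injections of $\mathrm{TMF}$-modules. Indeed, each first adjoins $\zeta_3$, which is a free extension of rank two. It then restricts to a subgroup of index three, and the transfer splits this restriction.

The forms $c_4$, $c_4^2\Delta^7$ and $\Delta^8$ lift to $\pi_*\mathrm{tmf}$, and $\pi_{11}\mathrm{tmf}=0$; see [Bau] and [BR]. Hence $j$ lifts to a multiple of $c_4$ in $\pi_0\mathrm{TMF}$, and $c_4\nu=0$. Let $c\in\pi_0\mathrm{TMF}$ be the resulting lift of $j(j-1728)$. Since $\eta^3=4\nu$, we have
$$c\nu=0,\qquad c\eta^3=0.$$
The radical of $(2,c)$ in $B$ is $\mathfrak m$.

### 2.2. Cooperations and isogenies

Let $A=E\otimes T=E\wedge\mathrm{TMF}$. By Landweber exactness, $E\wedge E$ is even and $\operatorname{Spec}\pi_0(E\wedge E)=Y\times_{\mathcal M_{fg}}Y$ [MM, §2.1]. The second copy of $G$ acts freely on this scheme, since an automorphism of an elliptic curve is determined by its effect on the formal group.

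Taking fixed points, we find that $A$ is even and $A_0$ is flat over $B$. The scheme $\operatorname{Spec}A_0=Y\times_{\mathcal M_{fg}}\mathcal M$ classifies tuples $(C,\alpha,C',\theta)$, where $\alpha$ is a level 3 structure on $C$ and $\theta\colon\widehat C\cong\widehat{C'}$.

When $N$ is understood, put $W=E\otimes\mathrm{TMF}_0(N)$. This ring is even. The scheme $\operatorname{Spec}W_0$ is finite étale over $Y$ and classifies triples $(C,\alpha,H)$, with $H\subset C$ cyclic of order $N$.

By construction ([BOSS, §4.1]; see also [Dav, Theorem A]), $\psi_{n,N}$ is a map of $E_\infty$ $\mathrm{TMF}$-algebras. The map $A_0\to W_0$ that it induces corresponds to
$$(C,\alpha,H)\longmapsto(C,\alpha,C/H,\,n\widehat p_H),$$
where $p_H\colon C\to C/H$ is the quotient map.

**Definition 2.1.** A $\mathrm{TMF}$-module $X$ is *admissible* if $\mathcal E_*X$ is even, $\mathcal E_0X$ is flat over $B$, and $Z$ acts trivially on $\mathcal E_0X$.

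In that case $-1\in Z$ acts on $\mathcal E_{2t}X$ by $(-1)^t$. The modules $T$ and $\mathrm{TMF}_0(N)$ are admissible, because $[-1]$ preserves all of the above data except $\alpha$. The module $E^{hZ}$ is admissible, because $E\otimes E^{hZ}\simeq\prod_{G/Z}E$.

### 2.3. The supersingular fibre

Let $C_0$ be the curve over $\mathbb F_4$ at $\mathfrak m$. Its Frobenius is $-2$, so its endomorphisms and its subgroups of odd order are defined over $\mathbb F_4$. We use the following standard facts, recalled in [BL].

- The ring $\mathcal O=\operatorname{End}(C_0)$ is the Hurwitz order $\mathbb Z\langle\mathbf i,\mathbf j,\frac{1+\mathbf i+\mathbf j+\mathbf k}2\rangle$, and the degree of an endomorphism is its reduced norm.
- We have $\mathcal O^\times\cong SL_2(\mathbb F_3)$, with $Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$.
- We have $\operatorname{End}(\widehat C_0)=\mathcal O_2:=\mathcal O\otimes\mathbb Z_2$.

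We also use Lazard's theorem: over an $\mathbb F_2$-algebra, the scheme of isomorphisms between two formal groups of the same exact finite height is an inverse limit of finite étale covers [Lur, Theorem 1].

A curve whose formal group is isomorphic to $\widehat C_0$ has vanishing Hasse invariant, so it is étale locally isomorphic to $C_0$. Therefore $A_0/\mathfrak m$ is the ring of locally constant $\mathbb F_4$-valued functions on the profinite set
$$\Omega=\mathcal O^\times\backslash\mathcal O_2^\times.$$
The group $Q$ acts on $\Omega$ by right multiplication, with $Z$ acting trivially. The reduced norm modulo 8 partitions $\Omega$ into clopen sets $\Omega_1,\Omega_3,\Omega_5,\Omega_7$.

Say that a point of $\Omega$ has *type $(n,N)$* if it is represented by $n\beta$, where $\beta\in\mathcal O$ has cyclic kernel of order $N$. These points form the image of the map $\operatorname{Spec}(W_0/\mathfrak m)\to\Omega$ induced by $\psi_{n,N}$, and they lie in $\Omega_{N\bmod8}$.

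If $K\le Q$ fixes such a point, then $\beta K\subset\mathcal O^\times\beta$, so $K$ preserves $\ker\beta$. Thus:

**(2.2)** *A $K$-fixed point of type $(n,N)$ is the image of a $K$-fixed $\mathbb F_4$-point of $\operatorname{Spec}(W_0/\mathfrak m)$.*

## 3. Bounding the torsion

Let $I$ be the fibre of $\mathrm{TMF}\to E$. It is a compact $\mathrm{TMF}$-module.

**Lemma 3.1.** *There are positive integers $e$ and $k$ with the following properties.*

1. *The map $I\to\mathrm{TMF}$ is killed by $2^e$.*
2. *The map $I^{\otimes3}\to\mathrm{TMF}$ is killed by $c^k$.*
3. *For every $B$-module $P$ with semilinear $G$-action, $c^k$ kills the kernel of $H^*(G;P)\to H^*(Z;P)$.*

*Proof.* Where $c$ is invertible, an elliptic curve has automorphism group $\{\pm1\}$. So $G/Z$ acts freely on $\operatorname{Spec}B[1/c]$, and its trace map is onto the invariants. Clearing denominators gives $\lambda\in B$ and $k_0\ge0$ with
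$$\sum_{g\in G/Z}g\lambda=c^{k_0}.$$
The projection formula $\operatorname{cor}(\lambda\cdot\operatorname{res}y)=c^{k_0}y$ proves (3).

For (1) and (2) we use the following observation. Let $\Phi$ be an $E$-module endomorphism of $E\otimes X$. Suppose that $\sum_{g\in G}g\Phi g^{-1}$ acts on $\mathcal E_*X$ as multiplication by some $d\in\pi_0\mathrm{TMF}$. The composite
$$X\to E\otimes X\xrightarrow{\ \Phi\ }E\otimes X\xrightarrow{\ \mathrm{tr}\ }X$$
induces this sum on $\mathcal E_*X$, so it is an equivalence after inverting $d$. Hence $X[1/d]\to E\otimes X[1/d]$ is split injective, and $I\otimes X\to X[1/d]$ is null.

Take $X=\mathrm{TMF}$, $\Phi=\mathrm{id}$ and $d=48$. Then $I\to\mathrm{TMF}[1/2]$ is null, and compactness of $I$ gives (1).

Next take for $X$ the reduced function spectrum $\mathrm{TMF}^{\mathbb{CP}^2}\simeq\Sigma^{-4}\mathrm{TMF}\wedge C\eta$. Then $E\otimes X$ is a free $E$-module, and $\mathcal E_0X=Bu\oplus Bu^2$ for a coordinate $u$ on the formal group. The generator $\tau$ of $Z$ acts by the inverse series, so
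$$\tau u=-u+hu^2,\qquad\tau u^2=u^2,$$
where $h$ lifts the Hasse invariant.

Define a $B$-linear map $\sigma$ by $\sigma u=0$ and $\sigma u^2=u$. Then $\sigma\tau+\tau\sigma=h$. The $B$-linear operation $\Phi\mapsto\Phi+\tau\Phi\tau^{-1}$ therefore sends $\mathrm{id}$ to $2$ and $\sigma\tau$ to $h$. Since $c\in\mathfrak m=(2,h)$, it sends some $\Phi_0$ to $c$. The observation now applies to $\Phi=\lambda\Phi_0$, with $d=c^{k_0+1}$.

It follows that $I\to\mathrm{TMF}[1/c]\wedge C\eta$ is null, so $I\to\mathrm{TMF}[1/c]$ factors through $\eta$. Its third tensor power factors through $\eta^3$, which vanishes in $\mathrm{TMF}[1/c]$. Compactness gives (2). ∎

Put $m=4k$.

**Proposition 3.2.** *Let $X\to X_i$ be a family of maps of admissible modules. Suppose that*
$$\mathcal E_0X\to\prod_i\mathcal E_0X_i\qquad\text{and}\qquad\mathcal E_0X/2\to\prod_i\mathcal E_0X_i/2$$
*are injective. Then $c^m$ kills the kernel of $\pi_*X\to\prod_i\pi_*X_i$.*

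*Proof.* Let $\mathrm{Fil}^s\subset\pi_*X$ be the image of $\pi_*(I^{\otimes s}\otimes X)$. The associated Adams spectral sequence has $E_2=H^*(G;\mathcal E_*X)$, and $d_2=0$ by evenness. No differential can hit a class with $s\le2$, so there are natural injections
$$\mathrm{Fil}^s/\mathrm{Fil}^{s+1}\hookrightarrow H^s(G;\mathcal E_*X),\qquad s=0,1,2.$$
The same holds for each $X_i$.

By admissibility, $H^s(Z;\mathcal E_tX)$ is naturally $\mathcal E_tX$, $\mathcal E_tX/2$ or $0$, according to $s$ and $t$. So the family is jointly injective on $Z$-cohomology.

Let $x\in\mathrm{Fil}^s$ lie in the kernel, with $s\le2$. Its class in $H^s(G;\mathcal E_*X)$ dies in each $H^s(G;\mathcal E_*X_i)$, and hence restricts to zero on $Z$. By Lemma 3.1(3), $c^kx\in\mathrm{Fil}^{s+1}$. Thus $c^{3k}$ carries the kernel into $\mathrm{Fil}^3$, which is killed by $c^k$ by Lemma 3.1(2). ∎

Define the finite module
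$$F=\mathrm{TMF}/c^m\otimes\mathrm{TMF}/2^e.$$

**Corollary 3.3.** *Let $X$ be admissible. The $c$-power torsion in $\pi_*X$ is killed by $c^m$ and by $2^e$, and it injects into $\pi_*(F\otimes X)$.*

*Proof.* By flatness, $\mathcal E_*X$ and $\mathcal E_*X/2$ have no $c$-torsion, and $\mathcal E_*X/c^m$ has no 2-torsion. Proposition 3.2, applied to $X\to X[1/c]$, shows that $c^m$ kills all $c$-power torsion. Such torsion maps to zero in $\mathcal E_*X$, so Lemma 3.1(1) shows that $2^e$ kills it too.

Let $x\ne0$ be $c$-power torsion. If $x=c^my$, then $y$ is $c$-power torsion, so $x=0$. Hence the image $\bar x\in\pi_*(X/c^m)$ is nonzero.

Suppose that $\bar x=2^ez$. Then $z$ is 2-power torsion, so it maps to zero in $\mathcal E_*(X/c^m)=\mathcal E_*X/c^m$. Lemma 3.1(1) gives $2^ez=0$, a contradiction. So $\bar x$ is nonzero in $\pi_*(F\otimes X)$. ∎

## 4. Density of isogenies

### 4.1. Heights zero and one

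**Lemma 4.1.** *The maps $\psi_{5^a,5^b}$ are jointly injective on $\mathcal E_0T$ and on $\mathcal E_0T/2$.*

*Proof.* Let $\kappa$ be an algebraic closure of the fraction field of $B$, or of $B/2$, and let $C$ be the corresponding curve over $\kappa$. By flatness, $A_0$, or $A_0/2$, embeds in $A_0\otimes_B\kappa$. This is the ring of functions on the scheme $S$ of pairs $(C',\theta\colon\widehat C\cong\widehat{C'})$.

Let $f$ be a function on $S$ vanishing at every $(C/H,5^a\widehat p_H)$ with $H$ cyclic of 5-power order. We must show that $f=0$.

Since $j(C)$ is transcendental, $\operatorname{End}(C)=\mathbb Z$. So $\operatorname{Hom}(C,C/H)$ is infinite cyclic, generated by $p_H$, and the curve $C/H$ determines the order of $H$. Therefore $j(C/H)$ takes infinitely many values.

In characteristic 0, $\theta$ is determined by its derivative, so $S\cong\operatorname{Spec}\kappa[c_4,c_6,\Delta^{-1}]$. Varying $a$ shows that each homogeneous component $f_w$ of $f$ vanishes at the given points. Then $f_w^{12}/\Delta^w$ is a polynomial in $j$ with infinitely many roots, so $f_w=0$.

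In characteristic 2, $C$ is ordinary. So $j(C')\ne0$ and $\operatorname{Aut}(C')=\{\pm1\}$. By Lazard's theorem, $S$ is a profinite étale torsor under $\mathbb Z_2^\times/\{\pm1\}$ over $\operatorname{Spec}\kappa[j^{\pm1}]$. The function $f$ comes from a finite étale subcover. The powers of 5 are dense in $\mathbb Z_2^\times/\{\pm1\}$, so $f$ vanishes on the whole fibre over each $j(C/H)$. It thus has infinitely many zeros on each component of a smooth curve, and $f=0$. ∎

### 4.2. Height two

**Lemma 4.2.**

1. *The points of the types $(5^a,5^b)$ are dense in $\Omega_1\cup\Omega_5$. Those of the types $(5^a,3\cdot5^b)$ are dense in $\Omega_3\cup\Omega_7$.*
2. *If $Z\subsetneq K\le Q$, the $K$-fixed points of the types $(5^a,5^b)$ are dense in $\Omega^K$.*

*Proof.* Let $\Gamma=\mathcal O[1/5]^\times$, and let $\rho=1+\mathbf i+\mathbf j$, which has norm 3. Every element of $\Gamma$ or $\Gamma\rho$ is $5^a\beta$ with $\beta\in\mathcal O\setminus5\mathcal O$. The kernel of $\beta$ is then cyclic, of order $5^b$ or $3\cdot5^b$ respectively.

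Give $\mathcal O_2$ the valuation $v(y)=v_2(\operatorname{Nrd}y)$. Put $U_0=\mathcal O_2^\times$, and $U_r=\{1+y:v(y)\ge r\}$ for $r\ge1$. The layers $U_r/U_{r+1}$ are $\mathbb F_4^\times$ for $r=0$ and the additive group $\mathbb F_4$ for $r\ge1$. For $r\ge3$, squaring carries layer $r$ isomorphically onto layer $r+2$.

The group $\Gamma$ contains the following elements, where
$$\delta=(-1+2\mathbf i)(-1+2\mathbf j)(-1+2\mathbf k)=-9-2\mathbf i+6\mathbf j-2\mathbf k.$$

| layer | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| elements | a unit of order 3 | $\mathbf i,\ \mathbf j$ | $-1$ | $-1+2\mathbf i,\ -1+2\mathbf j$ | $5,\ \delta$ |

Two elements $1+y$ and $1+y'$ generate layer $r\ge1$ if $y$, $y'$ and $y-y'$ all have valuation $r$. In layers 1, 3 and 4, the three norms are $(2,2,2)$, $(8,8,8)$ and $(16,144,240)$. So $\Gamma$ fills every layer except possibly half of layer 2, and its closure has index at most two.

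Norms from $\Gamma$ are $1$ modulo 4. Hence the closure is exactly the subgroup of elements of norm $1$ modulo 4, and $\Gamma\rho$ is dense in the other coset. This proves (1).

For (2), we may assume by symmetry that $\mathbf i\in K$. Let $\theta$ represent a point fixed by $\mathbf i$, so that $\theta\mathbf i\theta^{-1}\in\mathcal O^\times$. All elements of order 4 in $\mathcal O^\times$ are conjugate. We may therefore choose $\theta$ to commute with $\mathbf i$, that is, $\theta\in\mathbb Z_2[\mathbf i]^\times$. Conversely, every such $\theta$ gives a point fixed by $\mathbf i$.

The layers of $\mathbb Z_2[\mathbf i]^\times$ have order two for $r\ge1$, and layer 0 is trivial. The elements $\mathbf i,-1,-1+2\mathbf i,5$ fill layers 1 to 4, and squaring fills the rest. So $\Gamma\cap\mathbb Z_2[\mathbf i]^\times$ is dense in $\mathbb Z_2[\mathbf i]^\times$. This settles $K=\langle\mathbf i\rangle$.

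If $K=Q$, then also $\theta\mathbf j\theta^{-1}=(\theta/\bar\theta)\mathbf j$ lies in $\mathcal O^\times$. So $\theta/\bar\theta\in\{\pm1,\pm\mathbf i\}$. The values $\pm\mathbf i$ would make $\theta$ a $\mathbb Q_2$-multiple of $1\pm\mathbf i$, and hence of odd valuation. Thus $\theta\in\mathbb Z_2^\times\cup\mathbf i\mathbb Z_2^\times$. The set $\Omega^Q$ is therefore the image of $\mathbb Z_2^\times$, in which $\pm5^{\mathbb Z}$ is dense. ∎

## 5. Faithfulness of $\psi'$

Theorem 1.1 is proved in two steps. Section 3 and Lemma 4.1 reduce it to a statement about $F\otimes T$. We check that statement locally on $\Omega$.

For an $E_\infty$ $E$-algebra $R$ with semilinear action of $K\le G$, put
$$h^K(R)=\pi_*(F\otimes R)^{hK}.$$
This functor preserves filtered colimits. For a closed subset $U\subset\Omega$, let $A_U$ be the localization of $A$ at the elements of $A_0$ that vanish nowhere on $U$. If $K$ preserves $U$, it acts on $A_U$. We need two facts.

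**(a)** We have $F\otimes A\simeq F\otimes A_\Omega$, and $U\mapsto F\otimes A_U$ takes finite disjoint unions of clopen sets to products. Indeed, $\pi_*(F\otimes A)=A_*/(c^m,2^e)$, and $\operatorname{Spec}A_0/(c^m,2^e)$ has underlying space $\Omega$.

**(b)** If $R$ is flat over $E$ and $R_0/\mathfrak m=\mathbb F_4$, then $h^K(E)\cong h^K(R)$. Indeed, $B/(c^m,2^e)$ has a finite filtration with quotients $B/\mathfrak m$, so $F\otimes E\to F\otimes R$ is an equivalence. This applies to the localization $A_\xi$ at a point $\xi\in\Omega$, and to the localization $W_w$ at a point $w\in\operatorname{Spec}(W_0/\mathfrak m)$.

Say that $x\in\pi_*T$ *vanishes on* a $Q$-stable clopen set $V\subset\Omega$ if its image in $h^Q(A_V)$ is zero.

**Lemma 5.1.** *Let $x\in\pi_*T$, and let $V\subset\Omega$ be $Q$-stable and clopen. Suppose that every $\xi\in V$, with stabilizer $K$ in $Q$, is a limit of $K$-fixed points of types $(n,N)$ for which $\psi_{n,N}(x)=0$. Then $x$ vanishes on $V$.*

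*Proof.* Fix $\xi$ and $K$. By (b),
$$h^K(E)\cong h^K(A_\xi)=\operatorname*{colim}_Uh^K(A_U),$$
where $U$ runs over the $K$-stable clopen neighbourhoods of $\xi$. So there are $z\in h^K(E)$ and such a $U$ for which $x$ and $z$ have the same image in $h^K(A_U)$. Shrink $U$ so that it lies in $V$ and its translates indexed by $Q/K$ are disjoint.

Choose a $K$-fixed point of $U$, of a type $(n,N)$ with $\psi_{n,N}(x)=0$. Lift it to a $K$-fixed point $w$ using (2.2). Then $\psi_{n,N}$ induces a $K$-equivariant map of $E$-algebras $A_U\to W_w$. By (b), the composite
$$h^K(E)\to h^K(A_U)\to h^K(W_w)$$
is an isomorphism. It sends $z$ to the image of $\psi_{n,N}(x)=0$. Hence $z=0$, and $x$ is zero in $h^K(A_U)$.

By (a) and Shapiro's lemma, $h^K(A_U)=h^Q(A_{QU})$. So $x$ vanishes on $QU$. Finitely many such sets cover $V$. Refine them to a partition into $Q$-stable clopen sets, and apply (a). ∎

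*Proof of Theorem 1.1.* Suppose that $\psi'(x)=0$. By Lemma 4.1 and Proposition 3.2, $x$ is $c$-power torsion. By Lemmas 4.2 and 5.1, $x$ is zero in
$$h^Q(A)=\pi_*(E^{hQ}\otimes F\otimes T).$$
By (2.1), it is zero in $\pi_*(F\otimes T)$. Corollary 3.3 gives $x=0$. ∎

**Remark 5.2.** The ring $\mathrm{TMF}_*\mathrm{TMF}$ is obtained from $\mathrm{tmf}_*\mathrm{tmf}$ by inverting $\Delta^8$ on both sides. So $\mathrm{tmf}_*\mathrm{tmf}$, modulo the torsion killed by this localization, embeds in the product of Theorem 1.1. The form of the result announced in the abstract of [BOSS], where the levels are left unspecified, is therefore correct.

## 6. The kernel of $\psi$

Put $\Omega'=\Omega_1\cup\Omega_3\cup\Omega_5$.

**Proposition 6.1.** *A class $x\in\mathrm{TMF}_*\mathrm{TMF}$ lies in the kernel of $\psi$ if and only if it is $c$-power torsion and vanishes on $\Omega'$.*

*Proof.* Suppose that $x$ is $c$-power torsion and vanishes on $\Omega'$. Let $\psi_{n,N}$ be a factor of $\psi$. Then $N$ is $1$, $3$ or $5$ modulo 8, so $\operatorname{Spec}(W_0/\mathfrak m)$ maps into $\Omega'$.

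The elements inverted in $A_{\Omega'}$ therefore act invertibly on $F\otimes W$, and $h^Q(A)\to h^Q(W)$ factors through $h^Q(A_{\Omega'})$. By (2.1), $\psi_{n,N}(x)$ is zero in $\pi_*(F\otimes\mathrm{TMF}_0(N))$. It is $c$-power torsion, so it is zero by Corollary 3.3.

Conversely, suppose that $\psi(x)=0$. Then $x$ is $c$-power torsion by Lemma 4.1 and Proposition 3.2. By [BL, Theorem 0.1], the group $\mathcal O[1/3]^\times$ is dense in the subgroup of $\mathcal O_2^\times$ of norm $1$ or $3$ modulo 8. So the points of the types $(3^a,3^b)$ are dense in $\Omega_1\cup\Omega_3$. Together with Lemma 4.2, this verifies the hypothesis of Lemma 5.1 for $V=\Omega'$. ∎

The counterexample uses only the first half of this proof, together with one published computation: $\nu$ is nonzero in $\pi_3\mathrm{TMF}_0(3)$ [MR, §4].

*Proof of Theorem 1.2.* The kernel is torsion by Proposition 6.1 and Corollary 3.3. We construct a nonzero element of it.

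The set $\Omega_7$ is $G$-stable. Indeed, by Lemma 4.2 it is the closure of the union of the images of the $G$-equivariant maps $\operatorname{Spec}(W_0/\mathfrak m)\to\Omega$ with $N\equiv7\pmod8$.

Choose $y\in A_0$ whose reduction modulo $\mathfrak m$ is the characteristic function of $\Omega_7$. Since $A$ is an $E_\infty$ ring with $G$-action, we can form the multiplicative norm
$$f_0\colon S^0\longrightarrow(A^{\wedge G})^{hG}\longrightarrow A^{hG}=T.$$
Its image in $A_0$ is $\prod_{g\in G}gy$, which reduces to the same characteristic function.

The class $f_0$ acts nilpotently on $\pi_*(F\otimes A_{\Omega'})$, so $(F\otimes A_{\Omega'})[1/f_0]=0$. Since fixed points preserve colimits, $h^Q(A_{\Omega'})[1/f_0]=0$. Hence there is a power $f$ of $f_0$ such that $f\nu$ vanishes on $\Omega'$. Also $c\cdot f\nu=0$. Proposition 6.1 gives
$$\psi(f\nu)=0.$$

It remains to show that $f\nu\ne0$. The class $\nu$ is nonzero in $\pi_3\mathrm{TMF}_0(3)$, and hence in $\pi_3E^{hZ}$ by (2.1). It is killed by $c$, so Corollary 3.3 shows that it is nonzero in $\pi_3(F\otimes E^{hZ})$.

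Pick $\xi\in\Omega_7$, for instance the class of $2+\mathbf i+\mathbf j+\mathbf k$. By (b),
$$\pi_*(F\otimes E^{hZ})=h^Z(E)\cong h^Z(A_\xi).$$
The class $f$ is a unit in $A_\xi$, so it acts invertibly on this group. Therefore $f\nu$ has nonzero image in $h^Z(A_\xi)$, and $f\nu\ne0$. ∎
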